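\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vv}{{\mathbb V}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\var}{\operatorname{var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{sufcon}{Sufficient Condition}

\begin{document}

\title{A direct proof that $\mathbb A^1\vee\mathbb E^1\{\sigma_2\}$ is a limit variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O.~Sapir proved that the monoid variety $\mathbb A^1\vee\mathbb E^1\{\sigma_2\}$ and its dual are limit varieties. We give a short proof of this theorem from first principles. It also provides an explicit identity basis for the variety and ten identities which suffice to define all its subvarieties.
\end{abstract}

\section{Introduction}

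A variety is \emph{finitely based} (FB) if finitely many identities define it, and \emph{non-finitely based} (NFB) if they do not. The minimal NFB varieties are known as \emph{limit} varieties. We write $\var\Sigma$ for the monoid variety given by identities $\Sigma$, and $\overline{\vv}$ for the dual of a variety $\vv$. A semigroup $S$ with an identity element adjoined is written $S^1$, and $\mathbb S^1$ is the variety it generates.

Explicit limit varieties of monoids first appeared in the work of Jackson~\cite{Jackson}. Zhang and Luo~\cite{ZL} added $\mathbb A^1\vee\overline{\mathbb A^1}$, where $A$ is the six-element semigroup
\[
A=\langle a,b,c\mid a^2=a,\ b^2=b,\ ab=ca=0,\ ac=cb=c\rangle=\{a,b,c,ba,bc,0\}.
\]
Gusev and Sapir~\cite{GS} completed the list of the seven limit varieties of $J$-trivial monoids. Sapir~\cite[Theorem~4.5]{Sapir-23} then found a pair outside that class, namely $\mathbb A^1\vee\mathbb E^1\{\sigma_2\}$ and its dual. Here
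\[
\mathbb E^1\{\sigma_2\}=\var\{xtx\approx x^2tx\approx xtx^2,\ \ xy^2x\approx x^2y^2,\ \ \sigma_2\},
\]
with $\sigma_2$ standing for $xtys\,x^2y^2\approx xtys\,y^2x^2$, belongs to a chain of varieties studied by Jackson and Lee~\cite{JL}. Later examples can be found in~\cite{GLZ,GS-25}.

The proof in~\cite{Sapir-23}, the only one we know of, draws on a good deal of theory. It uses the subvariety lattice from~\cite{JL}, two word problems solved in~\cite{LL}, and the monoids $M_\tau(W)$ from~\cite{Sapir-21}. Proper subvarieties are handled by the finite basis theorem of~\cite[Section~3]{GS}, which rests in turn on theorems of Head, Wismath and Volkov. Recent versions of that theorem (\cite[Proposition~2.8]{GLZ-26}, \cite[Section~2]{Gusev-26}) describe subvarieties by means of an infinite list of identities.

The proof below needs none of these results. Its only outside ingredient is Birkhoff's completeness theorem for equational logic. Two ideas account for the saving.

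In Sect.~\ref{sec: nfb}, we prove the NFB property by planting a new letter in a derivation step. The two sides of this letter are then controlled by two seven-element monoids, and no case analysis remains. In Sect.~\ref{sec: limit}, we show that, modulo a system $\Sigma$ introduced in Sect.~\ref{sec: id}, every identity is equivalent to some of ten fixed identities, each of which makes $\Sigma$ finitely based. Hence $\var\Sigma$ has no proper NFB subvariety. So there is no need to work out which varieties exclude $\mathbb A^1$ or $\mathbb E^1\{\sigma_2\}$.

Several ingredients are borrowed. The long identities of Sect.~\ref{sec: nfb} are a variant of those in~\cite{ZL,Sapir-23}. The property preserved along derivations, the use of stable sets and the pigeonhole step come from~\cite[Section~3]{Sapir-23}. Balancing blocks and then transposing adjacent letters is a standard method~\cite{JS,Lee,GS}. Lemma~\ref{L: insert} is an analogue of~\cite[Lemma~3.3]{GS}, and two of our ten identities are forms of those in~\cite[Corollary~3.6]{GS}.

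\section{Identities and stable sets of $\mathbb A^1\vee\mathbb E^1\{\sigma_2\}$}\label{sec: id}

Words are set in bold and may be empty. The set of letters of $\mathbf w$ is $\con(\mathbf w)$, and $\mathbf w(x,y,\dots)$ is what remains of $\mathbf w$ when all letters but $x,y,\dots$ are erased. Erasing letters preserves the validity of a monoid identity. A letter of $\mathbf w$ is \emph{simple} if it has just one occurrence and \emph{multiple} otherwise. The simple letters cut $\mathbf w$ into (possibly empty) \emph{blocks}. Sets of words are described by regular expressions. Such a set is \emph{stable} for $\vv$ if no identity of $\vv$ has exactly one side in it.

Let $\Sigma$ consist of the identities
\begin{gather}
xtx\approx x^2tx\approx xtx^2,\label{e1}\\
xtys\,xy\approx xtys\,yx,\label{e2}\\
xy\,txsy\approx xyx\,txsy,\label{e3}\\
xy\,tyz_1^2\cdots z_n^2x\approx xyx\,tyz_1^2\cdots z_n^2x\qquad(n\ge0).\label{e4}
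\end{gather}
By \eqref{e1}, any occurrence of a multiple letter can be doubled. By \eqref{e2}, two adjacent letters can be transposed if both have occurred earlier.

\begin{lemma}\label{L: Sigma}
The variety $\mathbb A^1\vee\mathbb E^1\{\sigma_2\}$ satisfies $\Sigma$.
\end{lemma}

\begin{proof}
In $\mathbb E^1\{\sigma_2\}$, identity \eqref{e1} holds by definition and turns $\sigma_2$ into \eqref{e2}. If $x,y\in\con(\mathbf w)$, then $xy\mathbf w\approx x^2y^2\mathbf w\approx xy^2x\mathbf w\approx xyx\mathbf w$. This gives \eqref{e3} and \eqref{e4}.

In $A^1$ we have $c^2=cac=0$, and so $ab=cb^ka=cb^kc=0$ for all $k\ge0$. Therefore a word in $a,b,c$ has its value in
\begin{equation}\label{values}
\begin{cases}
\{1,a,b,ba\}&\text{if it belongs to } b^*a^*,\\
\{c,bc\}&\text{if it belongs to } b^*a^*cb^*,\\
\{0\}&\text{otherwise.}
\end{cases}
\end{equation}
Thus both sides of an identity from $\Sigma$ vanish unless all its multiple letters take values among the idempotents $1,a,b$. Assume that they do. Then \eqref{e1} is clear. So are \eqref{e2}--\eqref{e4} if $x$ and $y$ commute. Otherwise $\{x,y\}=\{a,b\}$, and each side of \eqref{e2}--\eqref{e4} either has $ab$ as a subword or has a $b$ between two $a$'s. By \eqref{values}, it equals $0$.
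\end{proof}

We also need one monoid in $\mathbb E^1\{\sigma_2\}$. Write a partial map of $\{1,2,3\}$ as the list of its values, and compose maps from left to right. The maps
\[
e=(1,-,3),\qquad f=(-,3,3),\qquad g=(2,-,-)
\]
generate the semigroup $T=\{e,f,ef,g,gf,0\}$, where $ef=(-,-,3)$, $gf=(3,-,-)$ and $0$ is the empty map.

\begin{lemma}\label{L: T}
The monoid $T^1$ lies in $\mathbb E^1\{\sigma_2\}$.
\end{lemma}

\begin{proof}
A product involving $g$ twice is $0$. So in the defining identities we may take $x,y\in\{1,e,f,ef\}$. These maps are idempotent, whence \eqref{e1} holds. The other two identities are clear if $x,y\in\{1,e\}$. Otherwise the ranges of $xy$ and $xtys$ are contained in $\{3\}$. Since $x$ and $y$ fix $3$, both sides of $xy^2x\approx x^2y^2$ equal $xy$, and both sides of $\sigma_2$ equal $xtys$.
\end{proof}

\begin{lemma}\label{L: stable}
Let $\vv$ contain $A^1$ and $T^1$. Then the two sides of any identity of $\vv$ involve the same letters, and the sets
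\[
x^*y^*,\qquad x^*y^*tx^*,\qquad x^*ty\{x,y\}^*
\]
are stable for $\vv$.
\end{lemma}

\begin{proof}
The submonoid $\{0,1\}$ of $A^1$ gives the first claim. For the first two sets, substitute $b,a,c$ for $x,y,t$ and use \eqref{values}. For the third, substitute $e,f,g$ for $x,y,t$. A word in $e,f,g$ maps $1$ to $3$ exactly when it belongs to $e^*gf\{e,f\}^*$.
\end{proof}

We record two consequences of $\Sigma$.

\begin{obs}\label{O: two}
If $k\ge1$ and $\con(\mathbf w)=\{x,y\}$, then $\Sigma$ implies $x^ky\mathbf w\approx xy^2x$.
\end{obs}

\begin{proof}
Sort $\mathbf w$ into the form $y^ix^j$ by \eqref{e2} and lower the exponents by \eqref{e1}.
\end{proof}

\begin{lemma}\label{L: insert}
Modulo $\Sigma$, a letter $x$ can be inserted anywhere between two occurrences of $x$ that lie in the same block.
\end{lemma}

\begin{proof}
Insertion next to an $x$ is allowed by \eqref{e1}. A subword $xy_1\cdots y_kx$ of a block can be rewritten in place as follows:
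\begin{align*}
xy_1y_2\cdots y_kx&\overset{\eqref{e1}}{\approx}xy_1\,y_1y_2^2\cdots y_k^2x
\overset{\eqref{e4}}{\approx}xy_1x\,y_1y_2^2\cdots y_k^2x\\
&\overset{\eqref{e2}}{\approx}xy_1^2x\,y_2^2\cdots y_k^2x
\overset{\eqref{e1}}{\approx}xy_1x\,y_2\cdots y_kx.
\end{align*}
Iterating, we reach $xy_1xy_2x\cdots xy_kx$. We reach the same word from $xy_1\cdots y_i\,x\,y_{i+1}\cdots y_kx$ by treating its two parts separately.
\end{proof}

\section{Sufficient condition for the NFB property}\label{sec: nfb}

\begin{sufcon}
A monoid variety $\vv$ is NFB provided that it contains $A^1$ and $T^1$ and satisfies
\begin{equation}\label{long}
xy_1^2y_2^2\cdots y_n^2x\approx xy_1^2\,x\,y_2^2\cdots y_n^2x\qquad(n\ge2).
\end{equation}
\end{sufcon}

\begin{proof}
Suppose that $\vv$ has a basis of identities in at most $k$ letters each, and put $n=k+4$. The set
\[
W=x^*y_1^+y_2^+\cdots y_{n-1}^+y_n\{x,y_n\}^*
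\]
contains the left side of \eqref{long} but not the right side. So some step in a derivation of \eqref{long} leads from a word $\mathbf U\in W$ to a word $\mathbf V\notin W$. Using two extra letters for the prefix and suffix untouched by this step, we can write $\mathbf U=\Theta(\mathbf u)$ and $\mathbf V=\Theta(\mathbf v)$, where $\Theta$ is a substitution and $\mathbf u\approx\mathbf v$ is an identity of $\vv$ in at most $n-2$ letters.

Choose $i\le n-1$ such that no word $\Theta(z)$ with $z\in\con(\mathbf u)$ ends in $y_i$. The subword $y_iy_{i+1}$ occurs exactly once in $\mathbf U$. By the choice of $i$ it lies inside some $\Theta(z)$, and this $z$ must be simple in $\mathbf u$. Change $\Theta(z)$ by replacing $y_iy_{i+1}$ with $y_ity_{i+1}$, where $t$ is a new letter. The changed substitution turns $\mathbf u\approx\mathbf v$ into an identity $\mathbf U'\approx\mathbf V'$ of $\vv$, and erasing $t$ from it gives back $\mathbf U\approx\mathbf V$. We have
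\begin{gather*}
\mathbf U'(y_j,y_{j+1})\in y_j^*y_{j+1}^*\quad(1\le j<n),\\
\mathbf U'(x,y_1,t)\in x^*y_1^*tx^*,\qquad
\mathbf U'(x,y_n,t)\in x^*ty_n\{x,y_n\}^*.
\end{gather*}
By Lemma~\ref{L: stable}, the word $\mathbf V'$ has the same letters as $\mathbf U'$ and obeys the same three conditions. The first shows that $\mathbf V'(y_1,\dots,y_n)\in y_1^+\cdots y_n^+$. By the second, every $x$ to the left of $t$ precedes the first $y_1$. By the third, every $x$ to the right of $t$ follows the first $y_n$. Hence $\mathbf V\in W$, a contradiction.
\end{proof}

\section{Subvarieties of $\var\Sigma$ and the pair of limit varieties}\label{sec: limit}

Let $\Phi$ be the set of the following ten identities, where $k,l\in\{0,2\}$:
\begin{gather}
x\approx1,\qquad x\approx x^2,\qquad xy\approx yx,\label{f0}\\
x^k\,ts\,x^l\approx x^k\,txs\,x^l\qquad(k+l>0),\label{f1}\\
x^kt\,xy^2x\approx x^kt\,yx^2y,\label{f2}\\
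x^2y^2\,tx^l\approx xy^2x\,tx^l.\label{f3}
\end{gather}

\begin{lemma}\label{L: finite}
Together with \eqref{e1}--\eqref{e3}, any one identity from $\Phi$ implies all the identities \eqref{e4}.
\end{lemma}

\begin{proof}
This is clear for $x\approx1$ and for $xy\approx yx$. From $x\approx x^2$ and \eqref{e2} we get $xy\approx xyxy\approx xy^2x\approx xyx$, which implies \eqref{e4}. In the remaining identities we may multiply by $x^2$ and so assume that $k=l=2$.

Modulo \eqref{e1}, identity \eqref{f1} becomes $xtsx\approx xtxsx$, while \eqref{f3} yields $xy\mathbf wx\approx xyx\mathbf wx$ whenever $y\in\con(\mathbf w)$. Either of these gives \eqref{e4}.

Modulo \eqref{e1} and \eqref{e2}, identity \eqref{f2} becomes $xt\,xy^2x\approx xt\,y^2x$. Apply it with $y=z_n,\dots,z_1$ to replace $z_1^2\cdots z_n^2x$ by $xz_1^2x\cdots xz_n^2x$ on both sides of \eqref{e4}. The result follows from $xy\,tyx\approx xyx\,tyx$, which by \eqref{e2} is equivalent to \eqref{e3} with $s$ erased.
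\end{proof}

\begin{prop}\label{P: ten}
Every subvariety $\vv$ of $\var\Sigma$ is defined by $\Sigma$ together with a subset of $\Phi$.
\end{prop}

\begin{proof}
Let $\Delta$ consist of $\Sigma$ and those members of $\Phi$ that hold in $\vv$. Take an identity $\mathbf u\approx\mathbf v$ of $\vv$. We rewrite its sides by $\Delta$ until they coincide. Each intermediate identity again holds in $\vv$.

\medskip
\textbf{Step 1: simple letters.}
If $\con(\mathbf u)\ne\con(\mathbf v)$, then $\vv$ satisfies $x^k\approx1$ for some $k\ge1$. Since $x^2\approx x^3$, the identity $x\approx1$ is in $\Delta$, and we are done. If some letter is simple on one side and multiple on the other, then $x\approx x^2$ is in $\Delta$, and we use it to make all letters multiple. If two simple letters stand in different orders on the two sides, then $xy\approx yx$ is in $\Delta$, and we use it to reorder the simple letters. Multiplying by new letters on the left and on the right gives an equivalent identity. So we may assume that
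\[
\mathbf u=t_0\mathbf a_1t_1\cdots\mathbf a_mt_m,\qquad
\mathbf v=t_0\mathbf b_1t_1\cdots\mathbf b_mt_m,
\]
where $\con(\mathbf u)=\con(\mathbf v)$ and $t_0,\dots,t_m$ are the simple letters of both words.

\medskip
\textbf{Step 2: contents of blocks.}
Suppose that $x$ occurs in $\mathbf b_i$ but not in $\mathbf a_i$. Put $t=t_{i-1}$ and $s=t_i$. Then $\mathbf u(x,t,s)=x^ktsx^l$ with $k+l\ge2$. In $\mathbf v(x,t,s)$ the letter $t$ is followed by $x$, so the substitution $t\mapsto tx$ does not change this word modulo \eqref{e1}. Hence $\vv$ satisfies
\[
x^ktsx^l\approx\mathbf v(x,t,s)\approx x^ktxsx^l.
\]
By \eqref{e1}, nonzero exponents may be changed to $2$. The resulting identity \eqref{f1} is in $\Delta$, and together with \eqref{e1} it inserts $x$ into $\mathbf a_i$.

Repeating this on both sides, we obtain $\con(\mathbf a_i)=\con(\mathbf b_i)$ for all $i$. Now double letters by \eqref{e1} and delete middle occurrences by Lemma~\ref{L: insert}, so that each letter of a block occurs in that block exactly twice.

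\medskip
\textbf{Step 3: order within blocks.}
Match the first and second occurrences of each letter in $\mathbf a_i$ with its first and second occurrences in $\mathbf b_i$. If $\mathbf u\ne\mathbf v$, then some $\mathbf a_i$ has two adjacent occurrences, of distinct letters $x$ and $y$, whose order in $\mathbf b_i$ is the opposite one. Transposing them lowers the number of oppositely ordered pairs. Let $\mathbf p$ and $\mathbf q$ be the parts of $\mathbf u$ before and after these two occurrences. By induction it suffices to derive from $\Delta$ the identity
\begin{equation}\label{swap}
\mathbf p\,xy\,\mathbf q\approx\mathbf p\,yx\,\mathbf q,
\end{equation}
one side of which is $\mathbf u$. If $x,y\in\con(\mathbf p)$, use \eqref{e2}. Otherwise we may assume by symmetry that $y\notin\con(\mathbf p)$. Then the chosen $y$ is the first one in $\mathbf a_i$, and no earlier block of $\mathbf u$ or $\mathbf v$ contains $y$.

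\medskip
\textbf{Case 1:} The chosen $x$ is the first one in $\mathbf a_i$.

One of the words $\mathbf a_i(x,y)$, $\mathbf b_i(x,y)$ begins with $x$ and the other with $y$. Erase from $\mathbf u\approx\mathbf v$ all letters but $x,y,t_{i-1}$, and multiply by $xy$ on the right. Observation~\ref{O: two} and \eqref{e1} reduce the result to \eqref{f2}, with $k=2$ if $x\in\con(\mathbf p)$ and $k=0$ otherwise. So this identity is in $\Delta$. Together with \eqref{e1}, it gives the middle step of
\[
\mathbf p\,xy\,\mathbf q\approx\mathbf p\,xy^2x\,\mathbf q\approx\mathbf p\,yx^2y\,\mathbf q\approx\mathbf p\,yx\,\mathbf q.
\]
The outer steps follow from Lemma~\ref{L: insert}, as $x$ and $y$ both recur later in $\mathbf a_i$.

\medskip
\textbf{Case 2:} The chosen $x$ is the second one in $\mathbf a_i$.

Lemma~\ref{L: insert} gives $\mathbf p\,yx\,\mathbf q\approx\mathbf p\,xyx\,\mathbf q$, so instead of \eqref{swap} we may derive
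\begin{equation}\label{add}
\mathbf p\,xy\,\mathbf q\approx\mathbf p\,xyx\,\mathbf q.
\end{equation}
Let $\mathbf a_j$, $j\ge i$, be the block containing the last $y$ of $\mathbf u$. Write $\mathbf q=\mathbf q_1t_j\mathbf q_2$, so that this $y$ lies in $\mathbf q_1$. If $\mathbf q_1$ has an $x$ before the last $y$, then \eqref{add} follows from \eqref{e3}. If $\mathbf q_1$ has an $x$ after the last $y$, then all letters between the two are multiple, and \eqref{add} follows from \eqref{e1} and \eqref{e4}.

Finally, let $x\notin\con(\mathbf q_1)$. Erasing from $\mathbf u\approx\mathbf v$ all letters but $x,y,t_j$ leaves
\[
x^k\,\mathbf a_i(x,y)\,y^h\,t_jx^l\approx x^k\,\mathbf b_i(x,y)\,y^h\,t_jx^l
\]
for some $k,h,l\ge0$. One of $\mathbf a_i(x,y)$, $\mathbf b_i(x,y)$ is $x^2y^2$. In the other, both letters occur after the first $y$. Multiply by $x$ on the left. Observation~\ref{O: two} and \eqref{e1} reduce the result to \eqref{f3}, with $l=2$ if $x\in\con(\mathbf q)$ and $l=0$ otherwise. So this identity is in $\Delta$. Together with \eqref{e1}, it gives
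\[
\mathbf p\,xy\,\mathbf q\approx\mathbf p\,x^2y^2\,\mathbf q\approx\mathbf p\,xy^2x\,\mathbf q\approx\mathbf p\,xyx\,\mathbf q.\qedhere
\]
\end{proof}

\begin{theorem}\label{T: main}
The varieties $\mathbb A^1\vee\mathbb E^1\{\sigma_2\}$ and $\overline{\mathbb A^1}\vee\overline{\mathbb E^1\{\sigma_2\}}$ are limit varieties, and the first of them equals $\var\Sigma$. They differ from each other and from all varieties of $J$-trivial monoids.
\end{theorem}

\begin{proof}
Put $\vv=\mathbb A^1\vee\mathbb E^1\{\sigma_2\}$. By Lemma~\ref{L: Sigma} we have $\vv\subseteq\var\Sigma$, so $\vv$ satisfies \eqref{long} by Lemma~\ref{L: insert}. Lemma~\ref{L: T} and the Sufficient Condition show that $\vv$ is NFB.

By Proposition~\ref{P: ten}, a proper subvariety of $\var\Sigma$ is defined by $\Sigma$ and a nonempty subset of $\Phi$. By Lemma~\ref{L: finite}, the identities \eqref{e4} can be dropped from this basis, which leaves a finite one. Therefore $\vv=\var\Sigma$, and $\vv$ is a limit variety. Reversing all words gives the same for $\overline{\vv}$.

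The left zero subsemigroup $\{f,ef\}$ shows that $T^1$ is not $J$-trivial and violates the mirror image of \eqref{e2}. This proves the last claim.
\end{proof}

The Sufficient Condition also recovers Sapir's result~\cite[Section~3]{Sapir-23} that all varieties between $\mathbb A^1\vee\mathbb E^1\{\sigma_2\}$ and $\mathbb A^1\vee\mathbb E^1$ are NFB. Here $\mathbb E^1$ is defined by \eqref{e1} and $xy^2x\approx x^2y^2$, and these two identities give \eqref{long} at once.

\end{document}
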